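\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{\bf Anisotropic Attractors of Inhomogeneous Magnetized Viscous
Strings in Brans-Dicke Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Gowdy universes in Brans-Dicke gravity with a power law
potential and a magnetized bulk viscous string fluid whose particle
density balances its viscous pressure. The initial data may contain
inhomogeneities and gravitational waves of any amplitude, and no
relation between the scale factors and the scalar field is assumed.
For an explicit range of couplings, which includes arbitrarily large
$\omega$, we prove that every expanding solution tends to an
accelerating state with constant ratio of shear to expansion. We
compute this ratio and find exactly when it is non-zero. A constant
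viscous pressure removes the anisotropy, whereas one proportional to
the string tension can preserve it. The proof rests on a comparison
principle for the scalar wave equation that needs no smallness
condition.
\end{abstract}
{\bf Keywords:} Brans-Dicke theory; Cosmic strings; Bulk viscosity;
Anisotropic attractor.

\section{Introduction}

Supernova data show that the expansion of the universe is speeding up
\cite{SN}. Scalar-tensor theories offer a possible explanation, and
Brans-Dicke (BD) theory \cite{BD} with a potential is the simplest of
them. Early phase transitions may also have left cosmic strings
behind \cite{Kibble}, which can be described on large scales as a
cloud with attached particles \cite{Letelier}. Aligned strings and
magnetic fields select a direction in space. It is natural to ask
whether an accelerating universe remembers this direction.

Sharif and Waheed \cite{SW} considered magnetized viscous strings in a
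locally rotationally symmetric (LRS) Bianchi I model of BD theory.
They took a potential $U_0\phi^k$ and a constant viscous pressure, and
imposed
\begin{equation}\label{ansatz}
A=B^{n},\qquad \phi=\phi_0B^{\delta}
\end{equation}
on the scale factors and the scalar field. Their model stays
anisotropic, and they reported acceleration for $-2<\omega<-3/2$,
where the scalar field is a ghost. The lasting anisotropy is built
into Eq.(\ref{ansatz}), so their analysis does not decide whether the
field equations lead to it.

For homogeneous models, isotropization is known with a cosmological
constant \cite{Wald}, with a sufficiently flat exponential potential
\cite{KM} and in the corresponding scalar-tensor theories \cite{BCI}.
A vector field coupled to the scalar can instead support anisotropic
acceleration, whose stability has been studied by dynamical systems
methods \cite{KSW,HMT}. For inhomogeneous models, isotropic power law
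solutions are stable under small perturbations \cite{Ring,Bern}. Large
data have been treated in plane and Gowdy symmetry with a cosmological
constant \cite{TR,AR}. The closest result of this kind is due to
Radermacher \cite{Rad}. She proved future global existence in $T^2$
symmetry for any non-negative smooth potential, but obtained the late
time behavior only for a constant one. We know of no earlier proof
that large inhomogeneous data approach an anisotropic accelerating
state.

This paper gives such a proof for magnetized viscous strings in
ghost-free BD theory. The relations (\ref{ansatz}) emerge as late time
laws, with $n$ and $\delta$ fixed by the couplings. Section \textbf{2}
introduces the geometry and the BD equations. In section \textbf{3},
we specify the fluid, prove the result and evaluate the physical
parameters. The last section collects the conclusions and their
limitations.

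\section{Gowdy Model and BD Formulation}

With signature $(-,+,+,+)$, the action is
\begin{equation}
S=\int d^4x\sqrt{-g}\Big[\frac12\Big(\phi R
-\frac{\omega}{\phi}\phi^{,\alpha}\phi_{,\alpha}-U(\phi)\Big)+L_m\Big].
\end{equation}
We put $b=\omega+3/2>0$, $\psi=-\ln\phi$ and
$\tilde g_{\mu\nu}=\phi g_{\mu\nu}$. The BD equations are then
equivalent to
\begin{align}\label{ein}
\tilde G_{\mu\nu}&=b\Big(\psi_{,\mu}\psi_{,\nu}
-\frac12\tilde g_{\mu\nu}\tilde g^{\alpha\beta}\psi_{,\alpha}\psi_{,\beta}\Big)
+\frac{1}{\phi}\Big(T_{\mu\nu}-\frac U2g_{\mu\nu}\Big),\\\label{sca}
2b\,\tilde\Box\psi&=-\phi^{-2}\Big(T+\phi\frac{dU}{d\phi}-2U\Big),
\end{align}
where $T=g^{\mu\nu}T_{\mu\nu}$. The metric $\tilde g$ is only a tool.
All physical parameters refer to the Jordan metric $g$.

We take the Gowdy line element on a spatial three-torus,
\begin{equation}\label{metric}
ds^2=-N^2d\tau^2+A^2dx^2+B^2\big[e^{P}(dy+Q\,dz)^2+e^{-P}dz^2\big],
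\qquad \phi B^2=e^{2\tau}.
\end{equation}
All functions depend on $\tau$ and on the periodic coordinate $x$. The
last relation defines the areal time $\tau$, and \emph{expanding}
means that $\tau$ increases to the future. The fields $P,~Q$ are the
two polarizations of gravitational waves. The LRS Bianchi I model is
the $x$-independent case with $P=Q=0$. The directional Hubble
parameters, expansion scalar, shear scalar and deceleration parameter
of the observers normal to the slices are
\begin{align}\nonumber
&H_x=\frac{A_\tau}{NA},\qquad H_\perp=\frac{B_\tau}{NB},\qquad
\Theta=H_x+2H_\perp,\\\label{kin}
&\sigma^2=\frac{(H_x-H_\perp)^2}{3}+\frac{P_\tau^2+e^{2P}Q_\tau^2}{4N^2},
\qquad q=-1-\frac{3\Theta_\tau}{N\Theta^2}.
\end{align}

It is convenient to define
\begin{align*}
&c=N/A,\qquad D_\pm=\partial_\tau\pm c\,\partial_x,\qquad u_\pm=D_\pm\psi,\\
&w_\pm=D_\pm P+ie^PD_\pm Q,\qquad
a_\pm=\tfrac b2u_\pm^2+\tfrac14|w_\pm|^2 .
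\end{align*}
The Einstein tensor in the $(\tau,x)$ plane is given by
\begin{align}\label{G1}
-\phi N^2(\tilde G^\tau_\tau+\tilde G^x_x)&=2(2-c_\tau/c),\\\label{G2}
\tilde G(D_\pm,D_\pm)&=2\big[D_\pm\ln(\phi N^2)-1-c_\tau/c\big]-\tfrac12|w_\pm|^2 .
\end{align}

\section{Late Time Model for Magnetized Viscous Strings}

The matter is described, as in \cite{SW}, by
\begin{equation}
T_{\mu\nu}=(\rho+P_{eff})u_\mu u_\nu+P_{eff}\,g_{\mu\nu}
-\lambda x_\mu x_\nu+E_{\mu\nu}.
\end{equation}
Here $u^\mu$ is the unit normal of the slices, $x^\mu$ is the unit
vector along $x$, and $\lambda>0$ is the tension density. Also,
$\rho=\rho_p+\lambda$ with particle density $\rho_p$, and
$P_{eff}=-\xi\Theta$ is the viscous pressure. The tensor $E_{\mu\nu}$
belongs to the field $F=\Pi\,dy\wedge dz$, which solves Maxwell's
equations for any constant $\Pi$. Its energy density is
$\rho_B=\Pi^2/(2\bar\mu B^4)\geq0$, where $\bar\mu$ is the
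permeability. We close the system as follows.
\begin{itemize}
\item $U=U_0\phi^k$, with $U_0>0$ and real $k\neq0$.
\item $\xi\Theta=M+\zeta\lambda$, with constants $M,\zeta\geq0$. The
viscosity law of \cite{SW} is $M>0,~\zeta=0$. Inviscid strings have
$M=\zeta=0$.
\item $\rho_p=\xi\Theta$. A difference between these quantities would
add a dust term, which can form caustics in an inhomogeneous model.
For $M=0$ this is the Takabayasi equation of state
$\rho=(1+\zeta)\lambda$ \cite{Letelier}.
\end{itemize}
With $\rho_s=(1+\zeta)\lambda$, the non-zero components are
$T^\tau_\tau=T^x_x=-(M+\rho_s+\rho_B)$ and
$T^y_y=T^z_z=\rho_B-\xi\Theta$. Conservation reads
$d\rho_s+2\lambda\,d\ln B=0$, so that
\begin{equation}
\rho_s=\rho_0B^{-m_s},\qquad m_s=\frac{2}{1+\zeta},
\end{equation}
with constant $\rho_0>0$. Let $E=U/2+M+\rho_s+\rho_B$, and let
$\Omega_U,\Omega_M,\Omega_s,\Omega_B$ be its four terms divided by
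$E$. We define
\begin{align*}
Y&=N^2E/\phi>0,\qquad \cL f=f_{\tau\tau}+Yf_\tau-c(cf_x)_x,\\
\Gamma&=\frac1b\Big[(k-2)\Omega_U-2\Omega_M-\Big(2-\frac{m_s}{2}\Big)\Omega_s\Big].
\end{align*}
Equations (\ref{ein}), (\ref{sca}), (\ref{G1}) and (\ref{G2}) give
\begin{align}\label{ec}
c_\tau&=(2-Y)c,\\\label{eN}
D_\pm\ln(\phi N^2)&=3-Y+a_\pm,\\\label{epsi}
\cL\psi&=Y\Gamma,
\end{align}
where we used $\phi N^2\tilde\Box=-\cL$. The trace-free equations on
the symmetry orbits are the usual ones \cite{Rad},
\begin{equation*}
\cL P=e^{2P}D_+Q\,D_-Q,\qquad \cL Q=-D_+P\,D_-Q-D_-P\,D_+Q .
\end{equation*}
The trace equation on the orbits follows from the Bianchi identity.
We shall use the identities
\begin{align*}
D_\mp D_\pm f&=\cL f-(Y-1)D_\pm f-D_\mp f,\\
d\ln(E/\phi^2)&=-b\Gamma\,d\psi-(m_s\Omega_s+4\Omega_B)\,d\tau .
\end{align*}
They yield
\begin{align}\label{eu}
D_\mp u_\pm&=-(Y-1)u_\pm-u_\mp+Y\Gamma,\\\label{ew}
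D_\mp w_\pm&=-(Y-1)w_\pm-w_\mp-i(\mathrm{Im}\,w_\mp)w_\pm,\\\label{eY}
D_\pm\ln Y&=Z-Y+\tfrac b2(u_\pm-\Gamma)^2+\tfrac14|w_\pm|^2,
\end{align}
where $Z=3-b\Gamma^2/2-m_s\Omega_s-4\Omega_B$.

The sum of the two equations (\ref{eN}) evolves $N$. Their difference
is the constraint
$\mathcal C\equiv\partial_x\ln(\phi N^2)-(a_+-a_-)/(2c)=0$. It is
preserved, since the evolution equations imply
$\mathcal C_\tau=-Y\mathcal C$. By \emph{initial data} we mean smooth
periodic values of $N>0$, $c>0$, $\psi,P,Q,\psi_\tau,P_\tau,Q_\tau$
at some $\tau_0$ which satisfy $\mathcal C=0$. Their size is not
restricted.

The late time state is described by a few constants. We set $m=m_s$ if
$M=0$ and $m=0$ if $M>0$, and define
\begin{align}\nonumber
l&=k-\frac m2,& \eta&=\frac{l(k-2)-mb}{l^2},&
\Omega_*&=\min\{1,\max\{0,\eta\}\},\\\label{const}
p&=\frac{k-2-l\Omega_*}{b},& Y_*&=3-\frac{bp^2}{2}-m\Omega_*,&
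\nu&=\frac{bp^2+p+m\Omega_*}{2},
\end{align}
with $\eta=-\infty$ if $l=0$. We also put
\begin{equation*}
Y_0=\min\Big\{2,\;3-\frac{(k-2)^2}{2b},\;3-m-\frac{(4-m)^2}{8b}\Big\}.
\end{equation*}
The couplings are required to satisfy three conditions.
\begin{itemize}
\item[(C1)] $\omega\geq0$ and $(k-2)^2<6b$. This implies $Y_0>0$ and
$\max\{2,2-k\}<2b$.
\item[(C2)] If $0<\eta<1$, then $4l^2\eta(1-\eta)<bY_0$.
\item[(C3)] $Y_*>2$. This will mean acceleration along the strings.
\end{itemize}
Section \textbf{3.4} shows that all three hold in each of the ranges
\begin{align}\label{ra}
&\omega\geq32,\quad 2-\sqrt{2\omega+3}<k<2+\sqrt{2\omega+4},
&&\text{if $M>0$ or $\zeta=0$},\\\label{rb}
&\omega\geq5,\quad |k|+2<\sqrt{2\omega+3},
&&\text{if $M>0$ or $\zeta\geq2$}.
\end{align}

\begin{theorem}
Assume {\rm(C1)--(C3)}. For all initial data and any $\Pi$, the
solution is smooth for all $\tau\geq\tau_0$. As $\tau\to\infty$,
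uniformly in $x$,
\begin{align*}
&\frac{\partial_\tau\ln A}{\partial_\tau\ln B}\to n=1-\frac{m\Omega_*}{2+p},
&&\frac{\partial_\tau\ln\phi}{\partial_\tau\ln B}\to\delta=-\frac{2p}{2+p},\\
&\frac\sigma\Theta\to\frac{1-n}{\sqrt3\,(2+n)},
&&q\to-1+\frac{6\nu}{(2+p)(2+n)}<0 .
\end{align*}
Thus the anisotropy persists if and only if
\begin{equation}\label{crit}
M=0\quad\text{and}\quad
\Big(k-\frac m2\Big)(k-2)>m\Big(\omega+\frac32\Big).
\end{equation}
In that case the spacetime is future causally geodesically complete.
\end{theorem}

Below, $C,\epsilon,\kappa,\gamma$ are positive constants that may
depend on the solution and change from line to line. All limits are
uniform in $x$. We repeatedly use a standard fact. The maximum or
minimum, over $x$ and the two signs, of a pair of smooth functions is
locally Lipschitz in $\tau$. Almost everywhere, its derivative is the
$\tau$ derivative at an extremal point, where $D_\pm=\partial_\tau$.

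\subsection{Global Existence and Comparison Principle}

The first step is a light cone argument of the kind used in
\cite{AR,Rad}.

\begin{lemma}\label{l1}
The solution is smooth for all $\tau\geq\tau_0$.
\end{lemma}
\begin{proof}
The variables $\ln N,\ln c,\psi,P,Q,u_\pm,w_\pm$ obey a quasilinear
symmetric hyperbolic system. It has a unique local smooth solution,
which continues as long as these variables and their first derivatives
stay bounded \cite{Majda}. Consider a finite interval of $\tau$.

The functions $\Gamma$, $\partial_\psi\Gamma$ and $Z$ are bounded,
because the fractions lie in $[0,1]$. For $V=\max|u_\pm|$,
Eq.(\ref{eu}) gives $V'\leq2V$ whenever $V\geq\sup|\Gamma|$. The last
term of Eq.(\ref{ew}) only rotates $w_\pm$, so $V'\leq2V$ also holds
for $V=\max|w_\pm|$. Hence $u_\pm,w_\pm,\psi,P,Q$ are bounded. Equation
(\ref{eY}) then bounds $Y$, and Eqs.(\ref{ec}) and (\ref{eN}) bound
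$\ln c$ and $\ln N$.

The constraint now bounds $N_x$ and hence $Y_x$. The relation
$(\ln c)_{x\tau}=-Y_x$ bounds $c_x$. Finally, $\partial_xu_\pm$ and
$\partial_xw_\pm$ satisfy a linear transport system with bounded
coefficients and sources, so they are bounded too.
\end{proof}

The main tool is a comparison principle for $\cL$. The idea of writing
a telegraph equation as two coupled streams is due to Goldstein and
Kac \cite{GK}, and maximum principles for such equations are discussed
in \cite{PW,MOR}. Here the coefficients $c$ and $Y$ are unknowns of
the problem, but Eq.(\ref{ec}) makes the exchange rate between the
streams constant.

\begin{lemma}\label{l2}
Assume {\rm(C1)}, and let $f$ be smooth for $\tau\geq\tau_1$.
\begin{itemize}
\item[\rm(i)] If $\cL f\geq0$, then $f$ is bounded below.
\item[\rm(ii)] Let $Y\geq Y_1$ for $\tau\geq\tau_1$, with
$0<Y_1\leq2$, and put $\beta=Y_1/2$, $\mu=Y_1/4$. Suppose that $f>0$
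and $f_\tau+\beta f>0$ at $\tau_1$, and that $\cL f+\mu Yf\geq0$
wherever $f\geq0$. Then $f>0$ for all $\tau\geq\tau_1$.
\end{itemize}
\end{lemma}
\begin{proof}
For any $\beta\in[0,1]$, let $h=e^{\beta\tau}f$ and define $j$ and $S$
by
\begin{equation*}
j_\tau=ch_x-2(1-\beta)j,\qquad j(\tau_1,x)=0,\qquad S=h_\tau-cj_x .
\end{equation*}
Equation (\ref{ec}) gives
$S_\tau=h_{\tau\tau}-c(ch_x)_x+(Y-2\beta)(h_\tau-S)$, that is,
\begin{equation}\label{S}
S_\tau+(Y-2\beta)S=e^{\beta\tau}\big[\cL f+\beta(Y-\beta)f\big].
\end{equation}
The streams $h_\pm=h\pm j$ satisfy
\begin{equation*}
D_\mp h_\pm=S+(1-\beta)(h_\mp-h_\pm).
\end{equation*}
The last term is non-negative at the minimum over $x$ and both signs.
Since $h=(h_++h_-)/2$, it follows that
\begin{equation}\label{min}
\min_xh(\tau,x)\geq\min_xh(\tau_1,x)+\int_{\tau_1}^\tau\min_xS\,d\tau' .
\end{equation}

(i) Take $\beta=0$ and let $I=\exp\int_{\tau_1}^\tau Yd\tau'$ at fixed
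$x$. Equation (\ref{S}) gives $S\geq-C/I$. To estimate $I$, put
$Y_U=\Omega_UY$ and $y_U=3-(k-2)^2/(2b)>0$. By Eq.(\ref{eN}),
\begin{equation*}
\partial_\tau\ln Y_U\geq3-Y+\tfrac b2\psi_\tau^2-(k-2)\psi_\tau\geq y_U-Y .
\end{equation*}
Therefore $I_\tau\geq Y_UI\geq\epsilon e^{y_U\tau}$, and so
$I\geq\epsilon e^{y_U\tau}$. The integral in (\ref{min}) is thus
bounded below.

(ii) We have $\beta(Y-\beta)\geq\mu Y$. Up to the first time at which
$f$ has a zero, the right side of Eq.(\ref{S}) is non-negative. As
$S>0$ at $\tau_1$, it stays positive up to that time. Then (\ref{min})
keeps $h$ above its positive initial minimum, so no zero occurs.
\end{proof}

\begin{lemma}\label{l3}
Let $Y\geq Y_1$ for large $\tau$, with $Y_1,\beta,\mu$ as in Lemma
\ref{l2}{\rm(ii)}. Suppose that a smooth function $X$ satisfies
\begin{equation*}
\cL X\leq-Y\Phi(X)+CYe^{-\kappa\tau},
\end{equation*}
where $\Phi(r)\geq\mu r$ for $r\leq0$ and
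$\Phi(r)\geq\epsilon\min\{r,1\}$ for $r\geq0$. Then
$X\leq C'e^{-\gamma\tau}$ for some $C',\gamma>0$.
\end{lemma}
\begin{proof}
We may take $\epsilon\leq\mu$. Treating $r\leq0$ and $r\geq0$
separately, we obtain
\begin{equation}\label{Phi}
\Phi(r)+\mu(R-r)\geq\epsilon\min\{R,1\}\qquad\text{for }R>0,~r\leq R .
\end{equation}
Choose $\tau_1$ such that $Ce^{-\kappa\tau_1}\leq\epsilon/2$ and
$Y\geq Y_1$ from then on. For $K\geq1$, put
\begin{equation*}
\gamma=\min\Big\{\kappa,\frac{\epsilon}{2K}\Big\},\qquad
R=Ke^{-\gamma(\tau-\tau_1)},\qquad f=R-X .
\end{equation*}
Since $\gamma K\leq\epsilon/2$, both initial inequalities of Lemma
\ref{l2}(ii) hold for large $K$. We have $\cL R\geq-\gamma YR$ and
$\min\{R,1\}\geq e^{-\gamma(\tau-\tau_1)}$. Wherever $f\geq0$,
(\ref{Phi}) therefore gives
\begin{equation*}
\cL f+\mu Yf\geq Ye^{-\gamma(\tau-\tau_1)}
\Big(-\gamma K+\epsilon-\frac\epsilon2\Big)\geq0 .
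\end{equation*}
Hence $X<R$ for all $\tau\geq\tau_1$.
\end{proof}

\subsection{Energy Densities}

This subsection uses only (C1) and (C2). Let
$\Gamma_0=\max\{2,2-k\}/b<2$, so that $\Gamma\geq-\Gamma_0$. Since
$\cL\tau=Y$, we have $\cL(\psi+\Gamma_0\tau)\geq0$. Lemma \ref{l2}(i)
gives
\begin{equation*}
B^2=e^{2\tau+\psi}\geq\epsilon\,e^{(2-\Gamma_0)\tau}.
\end{equation*}
Let $E_2=M$ if $M>0$ and $E_2=\rho_s$ if $M=0$. In both cases
$E_2\propto B^{-m}$. The ratio $\rho_B/E_2$ is a multiple of a
negative power of $B$, and so is $\rho_s/E_2$ when $M>0$. These ratios
are therefore $O(e^{-\kappa\tau})$, and only $U/2$ and $E_2$ compete
at late times. We measure their balance by
\begin{equation}\label{chi}
\chi=\ln\frac{2E_2}{U}=l\psi-m\tau+\text{const},\qquad
\Omega(\chi)=\frac{1}{1+e^{-\chi}} .
\end{equation}
Up to errors $O(e^{-\kappa\tau})$, we then have
\begin{equation}\label{GZ}
\frac{E_2}{E}=\Omega,\qquad \Gamma=\frac{k-2-l\Omega}{b},\qquad
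Z=3-\frac{(k-2-l\Omega)^2}{2b}-m\Omega .
\end{equation}
The last expression is concave in $\Omega$, and its values at
$\Omega=0$ and $\Omega=1$ are at least $Y_0$. Equation (\ref{eY})
implies $\partial_\tau(1/Y)\leq1-Z/Y$. Thus, for any $Y_1\in(0,Y_0)$,
we have $Y\geq Y_1$ at late times.

We now show that $\Omega\to\Omega_*$. If $l=0$, then $m=2k>0$ and this
is immediate from Eq.(\ref{chi}). Otherwise, Eq.(\ref{epsi}) becomes
\begin{equation}\label{master}
\cL\chi=-Y\Big[\frac{l^2}{b}\big(\Omega(\chi)-\eta\big)+O(e^{-\kappa\tau})\Big].
\end{equation}
The change $(\chi,\eta)\to(-\chi,1-\eta)$ preserves the form of this
equation and condition (C2). It is enough to consider $\eta\leq1/2$.
\begin{itemize}
\item If $\eta<0$, then $\cL(-\chi-\epsilon\tau)\geq0$ at late times
for some $\epsilon>0$. Lemma \ref{l2}(i) gives
$\chi\leq C-\epsilon\tau$, so $\Omega\to0$.
\item If $\eta=0$, fix any real $\chi_0$ and apply Lemma \ref{l3} to
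$X=\chi-\chi_0$ with $\Phi(r)=l^2\Omega(\chi_0+r)/b$. It gives
$\limsup\max_x\chi\leq\chi_0$. As $\chi_0$ is arbitrary, $\Omega\to0$.
\item If $0<\eta\leq1/2$, define $\chi_*\leq0$ by
$\Omega(\chi_*)=\eta$ and put
\begin{equation*}
\Phi(r)=\frac{l^2}{b}\big[\Omega(\chi_*+r)-\eta\big].
\end{equation*}
By (C2), we can choose $Y_1<Y_0$ such that
$\Phi'(0)=l^2\eta(1-\eta)/b\leq\mu$. The function $\Phi$ is
increasing, and $0<\Phi'(r)\leq\Phi'(0)$ for $r\leq0$. Lemma \ref{l3}
applies and gives $\chi-\chi_*\leq Ce^{-\gamma\tau}$.

For the opposite bound, take $X=\chi_*-\chi$ and
$\hat\Phi(r)=-\Phi(-\max\{r,0\})$. Where $X\leq0$, the bound just
proved shows that $\Phi(-X)\leq Ce^{-\gamma\tau}$. Hence
$\cL X\leq-Y\hat\Phi(X)+CYe^{-\gamma\tau}$ everywhere, after
decreasing $\gamma$ if necessary. Lemma \ref{l3} applies again, and we
conclude that $|\chi-\chi_*|\leq Ce^{-\gamma\tau}$.
\end{itemize}
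By Eq.(\ref{GZ}), it follows that $\Gamma\to p$ and $Z\to Y_*$. The
convergence is exponential unless $\eta=0$ or $\eta=1$.

\subsection{Physical Parameters}

Condition (C3) and Eq.(\ref{eY}) now give $Y\geq2+2\epsilon$ at late
times, for some $\epsilon>0$. Let $V=\max|u_\pm-p|$ and
$e(\tau)=\max_x|\Gamma-p|$. Equation (\ref{eu}) gives
\begin{equation*}
V'\leq-(Y-2)V+Ye(\tau),
\end{equation*}
with $Y$ evaluated at a maximizing point. As
$Y/(Y-2)\leq1+1/\epsilon$, we get $V'\leq-\epsilon V$ whenever
$V\geq2(1+1/\epsilon)e(\tau)$. Thus $V\to0$, exponentially if
$e(\tau)$ decays exponentially. The same argument applies to $w_\pm$
with no source term. Inserting these limits in Eq.(\ref{eY}), we find
\begin{equation}\label{lim}
u_\pm\to p,\qquad w_\pm\to0,\qquad Y\to Y_*,
\end{equation}
again exponentially unless $\eta=0$ or $\eta=1$. In particular,
$c\psi_x$, $c\Gamma_x$, $cY_x$, $Y_\tau$ and $c\,\partial_x\ln N$ tend
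to zero.

The deceleration parameter needs one more derivative. Let $v_\pm$
denote either $c\,\partial_xu_\pm$ or $c\,\partial_xw_\pm$. Using
$[D_\mp,c\,\partial_x]=(2-Y)c\,\partial_x$ and (\ref{lim}), we obtain
\begin{equation*}
D_\mp v_\pm=-(2Y-3)v_\pm-v_\mp+o(1)\big(1+|v_+|+|v_-|\big).
\end{equation*}
Since $2Y_*-3>1$, the maximum of $|v_\pm|$ tends to zero. Equations
(\ref{eu}) and (\ref{ew}) then show that $\partial_\tau u_\pm$ and
$\partial_\tau w_\pm$ tend to zero as well.

Equations (\ref{metric}), (\ref{ec}) and (\ref{eN}) lead to
\begin{align}\nonumber
\partial_\tau\ln N&=\frac12\Big(3-Y+\frac{a_++a_-}{2}+\psi_\tau\Big)\to\nu,\\\nonumber
NH_x&=\partial_\tau\ln N+Y-2\to\alpha_x\equiv\nu+Y_*-2
=1+\frac p2-\frac{m\Omega_*}{2},\\\label{rates}
NH_\perp&=1+\frac{\psi_\tau}{2}\to\alpha_\perp\equiv1+\frac p2 .
\end{align}
The $\tau$ derivatives of these three quantities tend to zero. Also,
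$\alpha_\perp>0$ because $p\geq-\Gamma_0>-2$. The two rates differ
exactly when $m\Omega_*>0$, which is the criterion (\ref{crit}).

In the anisotropic case we have $\nu>0$. Indeed, for $0<\eta<1$,
Eq.(\ref{const}) gives $p=m/l$ and $\nu=m(k-1)/(2l)$. This is positive
because $l(k-2)>0$ forces either $k>2$ or $k<m/2\leq1$. For
$\eta\geq1$, we have $bp=m/2-2\leq-1$, so $\nu\geq m/2$. In both the
isotropic and anisotropic cases, therefore,
\begin{equation*}
\alpha_\perp\geq\alpha_x>\max\{0,\nu\}.
\end{equation*}
Substituting (\ref{lim}) and (\ref{rates}) in Eq.(\ref{kin}) gives the
four limits in the theorem. The limit of $q$ equals
$-1+3\nu/(\alpha_x+2\alpha_\perp)$ and is negative.

It remains to prove completeness when (\ref{crit}) holds. An
inextendible future directed causal geodesic reaches all large $\tau$.
Let $\mathcal E$ be its energy relative to $u^\mu$. The second
fundamental form of the slices is positive definite at late times, so
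the geodesic equation gives
$d\ln\mathcal E/d\tau\leq|c\,\partial_x\ln N|\to0$. Since
$N=e^{(\nu+o(1))\tau}$ with $\nu>0$, the affine length
$\int N\mathcal E^{-1}d\tau$ diverges. This proves the theorem.

\subsection{Explicit Model and Allowed Couplings}

Let $M=0$ and $0<\eta<1$. The convergence of $\chi$ shows that
$\psi-p\tau$ tends to a constant. Since
$N^2=2Y\Omega_U\phi^{1-k}/U_0$, so does $Ne^{-\nu\tau}$. We may
therefore choose $t\propto e^{\nu\tau}$ such that $N/(\nu t)\to1$. The
errors in (\ref{lim}) and (\ref{rates}) are integrable. With relative
errors $O(t^{-\gamma})$ in the scale factors, lapse and scalar field,
the solution becomes
\begin{align}\nonumber
ds^2&\simeq-dt^2+A_\infty^2(x)\,t^{2ns}dx^2
+B_\infty^2t^{2s}\big[e^{P_\infty}(dy+Q_\infty dz)^2+e^{-P_\infty}dz^2\big],\\\label{model}
\phi&\simeq\Big[\frac{2(1-\eta)Y_*}{U_0\nu^2t^2}\Big]^{1/(k-1)},
\end{align}
where
\begin{equation}\label{exp}
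s=\frac{2k}{m(k-1)},\qquad n=1-\frac{ml\eta}{2k},\qquad \delta=-\frac mk .
\end{equation}
Here $B_\infty$ is a constant, while $A_\infty>0$, $P_\infty$ and
$Q_\infty$ are continuous functions of $x$. Condition (C3) is the same
as $ns>1$. For $\Pi=0$ and constant $A_\infty,P_\infty,Q_\infty$, this
is an exact LRS Bianchi I solution, with $u_\pm=p$, $Y=Y_*$ and
$\Omega_s=\eta$.

We finally check the two ranges of couplings. Condition (C1) is clear
in both. For the range (\ref{ra}), we use the inequality
\begin{equation}\label{num}
8\sqrt{2b+1}\leq2b-1,
\end{equation}
which holds for $2b\geq67$, that is, for $\omega\geq32$.
\begin{itemize}
\item \emph{Range (\ref{ra}) with $M=\zeta=0$.} Here $m=2$, $l=k-1$,
$l^2\eta=l(l-1)-2b$ and $Y_0=1-1/(2b)$. If $\eta\leq0$, then
$(k-2)^2<2b$ and $Y_*=3-(k-2)^2/(2b)>2$. If $\eta>0$, then $k>3$ and
the upper bound on $k$ reads $l(l-2)<2b$. This gives $\eta<1/l<1/2$
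and $Y_*=1+2(l+b)/l^2>2$. Also,
$l^2\eta(1-\eta)<l-1<\sqrt{2b+1}$, so (C2) follows from (\ref{num}).
Outside this interval of $k$, Eq.(\ref{const}) gives $Y_*\leq2$.
\item \emph{Range (\ref{ra}) with $M>0$.} Here $m=0$, $\eta=(k-2)/k$
and $Y_0>2-1/(2b)$. The value of $Y_*$ is $3$ for $k>2$,
$3-(k-2)^2/(2b)$ for $0<k\leq2$ and $3-2/b$ for $k<0$, so (C3) holds.
Condition (C2) concerns only $k>2$. It then reads $8(k-2)<bY_0$ and
follows from (\ref{num}).
\item \emph{Range (\ref{rb}).} Here $m\leq2/3$ and $b\geq13/2$. The
concave expression for $Z$ in Eq.(\ref{GZ}) exceeds $2$ at both ends,
so $Y_0=2$ and $Y_*>2$. Moreover, $4l^2\eta(1-\eta)\leq l^2<2b$.
\end{itemize}

For inviscid strings and $\omega\geq32$, the accelerating anisotropic
state thus occurs precisely for
\begin{equation*}
k>2,\qquad (k-1)(k-3)<2\omega+3<(k-1)(k-2).
\end{equation*}
In this window,
\begin{equation*}
A\propto t^{\frac{2\omega+2k+1}{(k-1)^2}},\qquad
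B\propto t^{\frac{k}{k-1}},\qquad
\frac\sigma\Theta\to\frac{k^2-3k-2\omega-1}{\sqrt3\,(2k^2+2\omega+1)} .
\end{equation*}
As a viscous example, take the exponent $k=-4$ used in \cite{SW}, with
$M=0$, $\zeta=3$ and $\omega=37/2$. These values lie in the range
(\ref{rb}), and every solution has
\begin{equation*}
n=\frac{105}{136},\qquad \delta=\frac18,\qquad s=\frac{16}{5},\qquad
q\to-\frac{499}{754}.
\end{equation*}
The anisotropy need not be small for large $\omega$. For $M=0$,
$\zeta=3$ and $k=\sqrt\omega$, Eq.(\ref{exp}) gives $n\to7/8$ as
$\omega\to\infty$.

\section{Summary}

We have determined the late time behavior of magnetized viscous
strings in self-interacting BD gravity for all expanding Gowdy initial
data, under conditions (C1)--(C3) on the couplings. The conclusions
are the following.
\begin{itemize}
\item The proportionality of shear and expansion, and the power law
for the scalar field, follow asymptotically from the field equations.
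Their exponents do not depend on the initial data.
\item Anisotropy persists exactly under the condition (\ref{crit}). It
then has $0<n<1$, so the expansion is slowest along the strings.
\item With any constant viscous pressure $M>0$, the universe
isotropizes. A viscous pressure proportional to the tension can
sustain anisotropic acceleration with non-zero particle density.
\item No ghost field is needed. The ranges (\ref{ra}) and (\ref{rb})
include the values $\omega>40000$ required of a light scalar by solar
system tests \cite{Cassini}. For inviscid strings with $\omega\geq32$,
the theorem covers every $k\neq0$ for which the limiting state
accelerates in all directions.
\item The magnetic field and the gravitational waves may dominate
initially, but they do not affect the limiting exponents.
\end{itemize}
The proof uses the Gowdy symmetry and the relation $\rho_p=\xi\Theta$.
Condition (C2) comes from the comparison principle, and we do not
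claim that it is necessary. We make no statement about the ghost range
$\omega<-3/2$.

In \cite{SW}, lasting anisotropy was imposed on a homogeneous model,
while here it is derived and shown to attract inhomogeneous solutions
of any amplitude. The large data theorems of \cite{TR,AR,Rad} describe
the approach to isotropic de Sitter expansion. The present result
extends this type of statement to a non-constant potential and to an
anisotropic final state.

\end{document}
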